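\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Km}{K_{\min}}

\title{The $(0,4)$ elliptic genus of class $\mathcal S$ in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the $(0,4)$ elliptic genus of the trinion
theory $T_N$, for every $N$, as a finite sum of theta quotients indexed by
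parabolic subgroups. We show that it reduces to the bifundamental
hypermultiplet and satisfies the Argyres--Seiberg--Gaiotto dualities. We then
evaluate the Jeffrey--Kirwan residue attached to an arbitrary pair of pants
decomposition. The answer depends only on the surface, as conjectured by
Putrov--Song--Yan, and in positive genus it is the product of theta functions
proposed by Nawata--Pan--Zheng. The formula and the gluing theorem extend to
all simply laced groups. As an application, we compute the elliptic genera of
all linear and circular $SU(N)$ quivers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The class $\mathcal S$ construction \cite{Gaiotto} attaches a four-dimensional
field theory to a simply laced group $G$ and a surface of genus $g$ with $n$
punctures. A twisted reduction on the sphere produces a two-dimensional theory
with $(0,4)$ supersymmetry \cite{PSY}. Its elliptic genus is a meromorphic
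function of $n$ points of the Cartan subalgebra. Once the surface is cut into
pairs of pants, this function is a Jeffrey--Kirwan (JK) residue on an abelian
variety. The integrand has an explicit factor for each cut and a
\emph{trinion function} for each pair of pants.

For $G=\SL_2$ the trinion function is an inverse product of eight theta
functions. For $G=\SL_N$ with $N>2$ it belongs to a strongly coupled theory
$T_N$, and is accessible only through its expected dualities with gauge
theories. The work of Putrov--Song--Yan \cite{PSY} and Nawata--Pan--Zheng
\cite{NPZ} leaves three problems open for general $N$:
\begin{itemize}
\item[$\circ$] to find a trinion function satisfying these dualities,
\item[$\circ$] to prove that the residue does not depend on the
decomposition, so that the elliptic genera form a topological field theory, and
\item[$\circ$] to prove that in positive genus it is a product of theta
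functions.
\end{itemize}
This paper solves all three.

\subsection{Main results}
Let $\Lambda=\Z+\tau\Z$ with $\im\tau>0$, and let $\theta$ be the odd Jacobi
theta function, normalised by $\theta'(0)=1$. We use the Kronecker function
\[
\Phi(x,y)=\frac{\theta(x+y)}{\theta(x)\theta(y)},
\]
and abbreviate $\theta(x\pm y)=\theta(x+y)\theta(x-y)$.

Let $G$ be simple, simply connected and simply laced, of rank $r$, with Cartan
subalgebra $\ft\cong\ft^*$, roots $R$, Weyl group $W$, Weyl vector $\rho$ and
fundamental weights $(\omega_k)_{k\in S}$. For a parameter $\hbar$, the factors
attached to a cut and to a puncture are
\[
V(a)=\theta(\hbar)^r\prod_{\alpha\in R}\theta(\alpha(a))\,
\theta(\hbar+\alpha(a)),\qquad
K(a)=\frac{1}{\theta(\hbar)^{r}\prod_{\alpha\in R}\theta(\hbar+\alpha(a))}.
\]
For $J\subset S$, let $R_J$ and $W_J$ be the corresponding root subsystem and
Weyl group, and put $N_J=R^+\setminus R_J$. Define integers $m_{J,k}$ by
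$\sum_{\alpha\in N_J}\alpha=\sum_{k\notin J}m_{J,k}\,\omega_k$, and set
\begin{align*}
c_J(a)&=\prod_{\alpha\in N_J}\frac{\theta(\alpha(a)-\hbar)}{\theta(\alpha(a))},
&F_J(x)&=\prod_{k\notin J}\Phi(\omega_k(x),m_{J,k}\hbar),\\
P_J&=\theta(\hbar)^{r-|J|}\prod_d\theta(d\hbar),
&E_J&=(-1)^{|J|}\prod_d\theta((d-1)\hbar),
\end{align*}
where $d$ runs over the $|J|$ degrees of $W_J$. Write $P=P_S$ and $E=E_S$.
For $n\geq3$, define
\begin{equation}\label{eq:Z}
Z_{0,n}(a_1,\dots,a_n)=\sum_{J\subset S}\frac{P_J^{\,n-1}}{E_J}
\sum_{w_1,\dots,w_n\in W_J\backslash W}
F_J\Bigl(\sum_iw_ia_i+(n-2)\hbar\rho\Bigr)\prod_ic_J(w_ia_i).
\end{equation}
For $g\geq1$, let $Z_{g,n}$ be the constant $P^n(PE)^{g-1}$. In both cases put
\[
I_{g,n}=K(a_1)\cdots K(a_n)\,Z_{g,n}.
\]
Our trinion function is $I_{0,3}$.

\subsubsection{Gluing}
Let $\Gamma$ be a connected graph with vertex set $\Gamma_0$, edge set
$\Gamma_1$, first Betti number $g$, and $n$ legs. Loops and multiple edges are
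allowed, and each vertex $v$ has valence $n_v\geq3$. Label the legs by
$b_1,\dots,b_n\in\ft$, and the two halves of an edge $e$ by $a_e$ and $-a_e$.

\begin{thm}\label{thm:A}
For every such graph,
\[
\frac1{|W|^{|\Gamma_1|}}\JK\Bigl(\prod_{e\in\Gamma_1}V(a_e)
\prod_{v\in\Gamma_0}I_{0,n_v}(\text{labels at }v)\Bigr)
=I_{g,n}(b_1,\dots,b_n).
\]
In particular, all pair of pants decompositions of a surface give the same
function, and for $g\geq1$ this function is
\begin{equation}\label{eq:product}
\Bigl((-1)^r\prod_{i=1}^r\theta(d_i\hbar)\,\theta((d_i-1)\hbar)\Bigr)^{g-1}
\prod_{j=1}^n\frac{\prod_{i=1}^r\theta(d_i\hbar)}
{\theta(\hbar)^r\prod_{\alpha\in R}\theta(\hbar+\alpha(b_j))},
\end{equation}
where $d_1,\dots,d_r$ are the degrees of $W$.
\end{thm}

The punctures in Theorem \ref{thm:A} are the maximal ones. The other regular
punctures are defined by Higgsing, which specialises $b_j$ in $Z_{g,n}$ and
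replaces $K(b_j)$ by a product of inverse theta functions. Since $Z_{g,n}$ is
constant for $g\geq1$, the factorisation persists for arbitrary punctures. In
type $A$ this is, up to normalisation, the formula proposed in \cite{NPZ}.

\subsubsection{The $T_N$ theory}
Let $G=\SL_N$. We regard functions on $\ft$ as functions on $\C^N$ invariant
under diagonal translation. Put
\[
[p]!=\prod_{d=1}^p\theta(d\hbar),\qquad
s_p=\Bigl(\bigl(l-\tfrac{p+1}2\bigr)\hbar\Bigr)_{l=1,\dots,p}\in\C^p.
\]
For $p+k=N$, the puncture of type $[p,1^k]$ has argument $(s_p,z)$ with
$z\in\C^k$, and factor
\[
K_k(z)=\frac{\theta(\hbar)}{[p]!\,\prod_{i,j=1}^k\theta(\hbar+z_i-z_j)
\prod_{i=1}^k\theta\bigl(\frac{p+1}2\hbar\pm z_i\bigr)}.
\]
It is maximal for $k=N-1$ and minimal for $k=1$. In the minimal case we use the
coordinate $y=-z/N$, and write
\[
m(y)=(y+s_{N-1},\,-(N-1)y),\qquad
\Km(y)=\frac1{[N-1]!\,\theta(N\hbar/2\pm Ny)}.
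\]
Finally, the elliptic genus of the bifundamental hypermultiplet is
\[
H(a,b,y)=\prod_{i,j=1}^N\frac1{\theta(\hbar/2\pm(a_i+b_j+y))},
\qquad \sum a_i=\sum b_j=0.
\]

\begin{thm}\label{thm:B}
Let $G=\SL_N$.
\begin{enumerate}
\item[(i)] Reducing one puncture of the trinion to a minimal one gives
\[
K(a)K(b)\Km(y)\,Z_{0,3}(a,b,m(y))=H(a,b,y).
\]
\item[(ii)] Let $1\leq k\leq N-2$, $p=N-k$, $n\geq3$ and
$\mathbf b=(b_1,b_2,m(y_1),\dots,m(y_{n-3}))$. Then
\begin{multline*}
\frac1{(k+1)!}\JK\left(
\frac{V_{\SL_{k+1}}(x)\,K_{k+1}(x)\,Z_{0,n}((s_{p-1},x),\mathbf b)}
{\prod_{i=1}^{k+1}\prod_{j=1}^k\theta(\hbar/2\pm(x_i-z_j))}\right)\\
=K_k(z)\Km(y)\,Z_{0,n+1}((s_p,z),m(y),\mathbf b),
\end{multline*}
where the residue is taken over $x\in\C^{k+1}$ with $\sum x_i=\sum z_j-Ny$.
\end{enumerate}
\end{thm}

\subsubsection{Quiver gauge theories}
In the next statement the left hand sides are the ordinary elliptic genera of
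gauge theories, with the residue prescription of \cite{BEHT}.

\begin{thm}\label{thm:C}
Let $G=\SL_N$ and $n\geq1$. The linear quiver, with integration variables
$a_1,\dots,a_{n-1}$, has elliptic genus
\begin{multline*}
\frac1{N!^{\,n-1}}\JK\Bigl(\prod_{i=1}^{n-1}V(a_i)
\prod_{i=1}^nH(a_{i-1},-a_i,y_i)\Bigr)\\
=K(a_0)K(a_n)\prod_{i=1}^n\Km(y_i)\cdot
Z_{0,n+2}(a_0,-a_n,m(y_1),\dots,m(y_n)).
\end{multline*}
In particular it is symmetric in $y_1,\dots,y_n$. The circular quiver, with
integration variables $a_1,\dots,a_n=a_0$, has elliptic genus
\[
\frac1{N!^{\,n}}\JK\Bigl(\prod_{i=1}^{n}V(a_i)H(a_{i-1},-a_i,y_i)\Bigr)
=\prod_{i=1}^n\frac{\theta(N\hbar)}{\theta(\hbar)\,\theta(N\hbar/2\pm Ny_i)}.
\]
\end{thm}

\subsection{Relation to string theory}
The theories above are expected to describe M5-branes on the product of
$\mathbb P^1$ and the punctured surface \cite{PSY}. Part (ii) of Theorem
\ref{thm:B}, applied for $k=N-2,\dots,1$, couples $T_N$ to the tail
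$SU(N-1)\times\dots\times SU(2)$ one node at a time. By Theorem \ref{thm:C} the
outcome is the linear quiver with gauge group $SU(N)^{N-2}$. This is the duality
by which $T_N$ was introduced in \cite{Gaiotto}; for $N=3$ it is that of Argyres
and Seiberg \cite{AS}. It is in this sense that we call $I_{0,3}$ the elliptic
genus of $T_N$.

Our results concern elliptic genera, and not the field theories themselves. In
types $D$ and $E$ we prove the gluing law but make no comparison with gauge
theories, so the physical identification of $I_{0,3}$ is a prediction there.

\subsection{Related works}
Putrov, Song and Yan \cite{PSY} proved crossing symmetry for $SU(2)$, found the
corresponding symmetry for $SU(N)$ with $2N$ flavours, and conjectured the
general dualities. They obtained the $T_3$ function by inverting
Argyres--Seiberg duality, in agreement with \cite{GRW}; it also computes the
elliptic genus of one $E_6$ instanton string \cite{DZL}. Nawata, Pan and Zheng
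\cite{NPZ} used the inversion formula in types $A_2$ and $A_3$, and proposed the
product formula in type $A_{N-1}$. Central charges and vacuum moduli are studied
in \cite{CHHNZ}. We know of no earlier closed formula for general $N$, nor of a
general proof of the gluing law.

The shape of \eqref{eq:Z} is modelled on the Hall--Littlewood index of
\cite{GRRY}, with the sum over each face of the dominant cone replaced by a
product of Kronecker functions. Lemma \ref{lem:orth} is an elliptic version of
Macdonald's orthogonality of spherical functions \cite{Mac71}. For Theorem
\ref{thm:B}(i) we cancel poles to show that a function is constant, and compute
the constant in a limit. This classical method is used in \cite{PSY} for $SU(2)$,
and in \cite{FMR} for K-theoretic Donaldson--Thomas invariants. Part (ii) is
proved by the Higgsing procedure of \cite{GRR}, adapted to JK residues.

\subsection{Plan of the paper}
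In \S\,\ref{sec:background} we establish the properties of JK residues that we
need. In \S\,\ref{sec:constant} we compute the total mass of the gluing measure.
Theorem \ref{thm:A} is proved in \S\,\ref{sec:gluing}, Theorems \ref{thm:B}(i)
and \ref{thm:C} in \S\,\ref{sec:bifundamental}, and Theorem \ref{thm:B}(ii) in
\S\,\ref{sec:tails}.

\begin{conventions}
All identities are between meromorphic functions of $\hbar$ and the other
parameters. We prove them for \emph{generic} values, that is, values linearly
independent over $\Q$ modulo $\Q\Lambda$. Each pole of an integrand is written
as $\theta(\ell)=0$, where the linear form $\ell$ has positive coefficient of
$\hbar$. Its \emph{charge} is the part of $\ell$ linear in the integration
variables. For a hypermultiplet this is the usual gauge charge. We omit the
constants and powers of the Dedekind function used in the physics literature.
\end{conventions}

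\section{Background material}\label{sec:background}

\subsection{Theta functions}
Write $\mathbf e(x)=e^{2\pi ix}$, $q=\mathbf e(\tau)$ and
$(x;q)=\prod_{j\geq0}(1-xq^j)$. Then
\begin{equation}\label{eq:theta}
\theta(x)=-\frac{\mathbf e(-x/2)}{2\pi i}\,
\frac{(\mathbf e(x);q)(q\,\mathbf e(-x);q)}{(q;q)^2}.
\end{equation}
We have $\theta(x+1)=-\theta(x)$ and
$\theta(x+\tau)=-\mathbf e(-x-\tau/2)\theta(x)$. Hence $\Phi(x,y)$ is
$1$-periodic in $x$, is multiplied by $\mathbf e(-y)$ under $x\mapsto x+\tau$,
and has residue $1$ at $x=0$.

\subsection{Jeffrey--Kirwan residues}
Let $L$ be a lattice of rank $d$ and $X=L_\C/(L+\tau L)$. An \emph{arrangement}
is a finite family of forms $\ell_j(u)=Q_j(u)+m_j$, with charges $Q_j\in L^*$
and divisors $D_j=\{\ell_j\in\Lambda\}\subset X$. It is \emph{projective} if, at
every point of $X$, the charges of the divisors through that point lie in an
open half-space.

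Our $m_j$ are rational linear forms in the parameters. Call the arrangement
\emph{positive} if all $\ell_j$ are positive at some real value of $u$ and the
parameters. This holds, for instance, if all coefficients of $\hbar$ are
positive. \emph{A positive arrangement is projective for generic parameters.}
Indeed, otherwise some divisors with a common point satisfy $\sum n_jQ_j=0$ with
positive integers $n_j$. Then $\sum n_j\ell_j$ is a nonzero rational form in the
parameters alone, and its value lies in $\Lambda$.

Fix a projective arrangement, and $\eta\in L^*_\R$ outside all proper subspaces
spanned by charges. Expand a germ at $u_0\in X$ with poles on the arrangement
into homogeneous components. The component of degree $-d$ is a combination of
fractions whose denominators do not span $L^*_\R$, and of \emph{basic fractions}
$1/(Q_{j_1}\cdots Q_{j_d})$ with independent charges. The local residue
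\cite{BV} is the linear functional which kills the other components and the
non-spanning fractions, and takes a basic fraction to
\[
\begin{cases}
|\det(Q_{j_1},\dots,Q_{j_d})|^{-1}&\text{if }\eta\in\sum_i\R_{>0}Q_{j_i},\\
0&\text{otherwise.}
\end{cases}
\]
For a meromorphic function $f$ on $X$ with poles on the arrangement,
$\JK_\eta(f)$ is the sum of its local residues. It is unchanged if the
arrangement is enlarged to another projective one. Local residues are
multiplicative for products of functions of complementary sets of variables.

\subsection{An integral representation}
The following lemma is a variant of constructions in \cite{SV,BEHT}. We give the
proof because we shall use it again on a noncompact cover.

Let $\chi$ be a smooth nonincreasing function of $|x|$, equal to $1$ near $0$
and positive exactly for $|x|<\varepsilon$. On $\C/\Lambda$, put
\[
\kappa_s(x)=\frac{(1-s)\chi(x)}{|x|^2+s}\quad(0\leq s\leq1),\qquad
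\mu(u)=\sum_j\kappa_0(\ell_j(u))\,Q_j\in L^*_\R.
\]
Call $j$ \emph{active} at $u$ if $\chi(\ell_j(u))\neq0$. For small
$\varepsilon$, the divisors active at a point have a common point, so their
charges lie in an open half-space. A bound on $|\mu|$ therefore bounds every
summand, and $\mu$ is proper on $U=X\setminus\bigcup D_j$.

Let $du$ be the invariant $d$-form normalised by $L$. We fix the orientation so
that, for a map of the form $(\mu_1(u_1),\dots,\mu_d(u_d))$, the fibre over
$\eta$ is the product of the boundaries of the regions $\{\mu_i>\eta_i\}$.

\begin{lemma}\label{lem:integral}
For any compactly supported $d$-form $\sigma$ on $L^*_\R$ with integral $1$,
\begin{equation}\label{eq:integral}
\JK_\eta(f)=\frac1{(2\pi i)^d}\int_Uf\,du\wedge\mu^*\sigma.
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] $\JK(f)=\JK_\eta(f)$ does not depend on $\eta$;
\item[(b)] $\JK(f)=0$ unless the charges of the poles of $f$ generate $L^*_\R$
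as a cone;
\item[(c)] if the $m_j$ and $f\prod_j\theta(\ell_j)^M$ vary holomorphically, for
some $M$, then $\JK(f)$ is holomorphic near every parameter value where the
arrangement is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f\,du$ is closed and $\mu$ is proper, the integral does not depend on
$\sigma$, and it is invariant under proper homotopies of $\mu$. Take $\sigma$
supported in a small ball around $\eta$. On $\supp\mu^*\sigma$ the active charges
span. For small $\varepsilon$ the integral is thus a sum of integrals near the
points $u_0$ where the charges span, and each of these involves only the central
arrangement at $u_0$.

A homogeneous component of degree other than $-d$ gives an exact form, by
Euler's identity. So does a non-spanning fraction, because it is polynomial in
some direction. For a basic fraction, \emph{switch off} all the other divisors
by replacing $\kappa_0$ with $\kappa_s$ in their summands. Throughout this
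homotopy the preimage of $\supp\sigma$ stays in a compact set on which the
fraction is regular, so Stokes' theorem applies. At $s=1$ only $d$ independent
divisors remain. The fibre over $\eta$ is then a product of circles if $\eta$
lies in their cone, and is empty otherwise. Cauchy's formula gives
\eqref{eq:integral}.

Part (a) follows. For (b), choose $\eta$ outside the cone. For (c), the maps
$\mu$ for nearby parameters are homotopic, with the preimages of $\supp\sigma$
in one compact set avoiding all nearby divisors. So a single form $\mu^*\sigma$
computes the residue for all nearby parameters.
\end{proof}

\subsection{Reversing a charge}

\begin{lemma}\label{lem:flip}
Let $\ell$ be a member of a projective arrangement, with primitive charge $Q$
and divisor $D$. Suppose that replacing $\ell$ by $-\ell$ gives a projective
arrangement, with residue $\JK'$. If $f$ has at most a simple pole along $D$,
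then
\[
\JK(f)-\JK'(f)=\JK_D\bigl((\theta(\ell)f)|_{\ell=0}\bigr),
\]
where $D$ carries the restrictions of the other forms.
\end{lemma}

\begin{proof}
A positive relation among restricted charges at a point of $D$ would lift to a
positive relation in one of the two arrangements. Hence the restricted
arrangement is projective. Locally, the residue along $D$ raises degree by one
and preserves non-spanning fractions, so it suffices to consider basic
fractions. If $Q$ does not occur, both sides vanish. For $1/(QQ_2\cdots Q_d)$,
note that $\eta$ lies in the cone of $Q,Q_2,\dots,Q_d$ or in that of
$-Q,Q_2,\dots,Q_d$ exactly when its restriction lies in the cone of the
restricted $Q_2,\dots,Q_d$. The determinants agree because $Q$ is primitive.
\end{proof}

\section{The mass of the gluing measure}\label{sec:constant}

From now on $L\subset\ft$ is the root lattice. Put
\[
\Delta_J(a)=\prod_{\alpha\in R_J}
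\frac{\theta(\alpha(a))}{\theta(\hbar+\alpha(a))},\qquad\Delta=\Delta_S.
\]
Since $K$ is even, a cut contributes $VK^2=\theta(\hbar)^{-r}\Delta$ to the
integrand of Theorem \ref{thm:A}. Let $X_J$ be the abelian variety attached to
the root lattice of $R_J$.

\begin{prop}\label{prop:mass}
For every $J\subset S$ one has
$\theta(\hbar)^{-r}|W_J|^{-1}\JK_{X_J}(\Delta_J)=E_J/P_J$.
\end{prop}

This is the elliptic genus of pure $(2,2)$ gauge theory, computed for $SU(N)$ in
\cite{BEHT} and predicted in general by \cite{ARSW}. We derive it from three
known identities.

\subsection{Three identities for affine root systems}
View an affine root $\beta=\alpha+j\delta$ as the function
$\beta(a)=\alpha(a)+j\tau$, with linear part $\bar\beta=\alpha\in R$. The affine
Weyl group $\widehat W=W\ltimes\tau L$ acts on $T=\ft/L$. Set
\[
\mathsf D_t=\prod_{\beta>0}\frac{1-\mathbf e(\beta)}{1-t\,\mathbf e(\beta)},
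\]
the product being over positive real affine roots. It is a power series in the
exponentials of the simple affine roots. By the constant term conjecture of
Macdonald, proved by Cherednik \cite{Cherednik}, its constant term on $T$ is
\begin{equation}\label{eq:gamma}
\gamma(t)=\prod_{i=1}^r\frac{(qt;q)(qt^{d_i-1};q)}{(q;q)(qt^{d_i};q)}.
\end{equation}
By Bott \cite{Bott}, the Poincar\'e series of $\widehat W$ is
\begin{equation}\label{eq:Bott}
\widehat W(t)=\prod_{i=1}^r\frac{1-t^{d_i}}{(1-t)(1-t^{d_i-1})}.
\end{equation}
By Macdonald \cite[(3.8)]{Mac03},
\begin{equation}\label{eq:Mac}
\sum_{w\in\widehat W}w(\mathsf D_t^{-1})=\frac{\widehat W(t)}{\gamma(t)}.
\end{equation}
The summand in \eqref{eq:Mac} is $t^{\mathrm{length}(w)}$ times a product of
factors $(1-t^{\pm1}\mathbf e(\beta))/(1-\mathbf e(\beta))$, one for each
$\beta>0$. Hence the identity holds analytically for $0<|t|<1$.

\subsection{Proof of Proposition \ref{prop:mass}}
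By multiplicativity over the components of $R_J$ we may assume $J=S$. By
meromorphic continuation we may assume that $\im\hbar$ is small and positive.
Put $t=\mathbf e(\hbar)$ and $y=\im a$. Choose $y_0$ so that
$\im\beta(a)>\im\hbar+2\varepsilon$ for all $\beta>0$ when $y=y_0$.

Formula \eqref{eq:theta} gives $\Delta=\mathsf D_t\mathsf D_{1/t}$. As $\Delta$
is $\widehat W$-invariant, \eqref{eq:Mac} becomes
\[
\Delta=\frac{\gamma(t)}{\widehat W(t)}\sum_{w\in\widehat W}w(\mathsf D_{1/t}).
\]
A factor of $\mathsf D_{1/t}$ tends to $t$ as $|\mathbf e(\beta)|\to\infty$, and
the number of $\beta>0$ with $|\mathbf e(\beta)|>1$ grows linearly with $|y|$.
So $\mathsf D_{1/t}$ decays exponentially in $|y|$, uniformly at any fixed
distance from its poles. Apply \eqref{eq:integral} with $\sigma$ rotation
invariant and supported near $0$, and unfold:
\begin{equation}\label{eq:unfold}
\frac{\JK(\Delta)}{|W|}=\frac{\gamma(t)}{(2\pi i)^r\,\widehat W(t)}
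\int_T\mathsf D_{1/t}\,da\wedge\mu^*\sigma.
\end{equation}

Regard $\kappa_s$ as a function on $\C/\Z$ and put
$\nu=(y-y_0)/\sqrt{1+|y-y_0|^2}$. On $T$, consider the homotopy
\[
\mu_s=-\sum_{\beta>0}\kappa_0(\hbar-\beta(a))\,\bar\beta
-\sum_{\beta<0}\kappa_s(\hbar-\beta(a))\,\bar\beta+s\nu,\qquad\mu_0=\mu.
\]
It switches off the divisors along which $\mathsf D_{1/t}$ is regular. The
vector $\nu$ is bounded, and the arrangement is periodic and projective. So all
the summands are uniformly bounded on the preimage of $\supp\sigma$. There the
derivatives of $\mu_s$ are bounded, and the distance to the poles of
$\mathsf D_{1/t}$ is bounded below. By the exponential decay, Stokes' theorem
lets us replace $\mu$ with $\mu_1$ in \eqref{eq:unfold}.

If $\beta>0$ is active, then $\im\beta(a)<\im\hbar+\varepsilon$, and so
$(-\bar\beta,y-y_0)>0$. Thus $(\mu_1,y-y_0)\geq(\nu,y-y_0)$, which gives
$|\mu_1|\geq|\nu|$. Hence $\mu_1^*\sigma$ is supported near the compact torus
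$y=y_0$, where $\mu_1=\nu$. The integral in \eqref{eq:unfold} is therefore the
mean of $\mathsf D_{1/t}$ over this torus. The power series for
$\mathsf D_{1/t}$ converges there, so the mean is $\gamma(1/t)$. Combining
\eqref{eq:theta}, \eqref{eq:gamma} and \eqref{eq:Bott}, we find
\[
\frac{\JK(\Delta)}{|W|}=\frac{\gamma(t)\gamma(1/t)}{(2\pi i)^r\,\widehat W(t)}
=(-1)^r\prod_{i=1}^r\frac{\theta(\hbar)\,\theta((d_i-1)\hbar)}{\theta(d_i\hbar)}
=\theta(\hbar)^r\frac EP,
\]
as claimed.\qed

\section{The gluing formula}\label{sec:gluing}

\subsection{Poles of the vertex functions}

\begin{lemma}\label{lem:poles}
Every summand of \eqref{eq:Z} is elliptic in each $a_i$. The sum $Z_{0,n}$ is
symmetric in its arguments and $W$-invariant in each. Its poles are at most
simple, and lie on the divisors of the forms
\begin{equation}\label{eq:forms}
\omega_k\Bigl(\sum_iw_ia_i+(n-2)\hbar\rho\Bigr),\qquad k\in S,\quad w_i\in W.
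\end{equation}
\end{lemma}

\begin{proof}
Translation by $\tau\lambda$, with $\lambda\in L$, multiplies $c_J$ by
$\mathbf e(\hbar\sum_{\alpha\in N_J}\alpha(\lambda))$. By the definition of
$m_{J,k}$, it multiplies $F_J$ by the inverse. The symmetries are clear. The only
other candidates for poles are simple poles along $\alpha(a_i)\in\Lambda$. Such a
divisor is fixed pointwise by the reflection $s_\alpha$ of $X$, so an invariant
function has even order along it.
\end{proof}

In type $A$ we shall specialise some of the arguments. Positivity is then
checked as follows.

\begin{lemma}\label{lem:gaps}
Let $G=\SL_N$ and $\xi\in\R^N$. Suppose that the consecutive gaps between the
sorted entries of $\xi$ are at most $1$, and are not all equal to $1$. Then
$\omega_k(w\xi+\rho)>0$ for all $k$ and $w$.
\end{lemma}

\begin{proof}
The minimum is attained when $w\xi$ is increasing. Then $w\xi+\rho$ is
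nonincreasing and nonconstant, so it projects to a nonzero dominant vector.
\end{proof}

The coefficient of $\hbar$ in $m(y)$ satisfies this hypothesis. Hence the forms
\eqref{eq:forms} keep a positive coefficient of $\hbar$ when at most $n-2$ of the
arguments are replaced by minimal punctures. Call the leg labels of $\Gamma$
\emph{admissible} if they are generic, except that in type $A$ up to $n_v-2$ legs
at each vertex $v$ may carry labels $m(y_i)$ with $y_i$ generic. The following
statement implies Theorem \ref{thm:A}.

\begin{theorem}\label{thm:gluing}
For admissible leg labels,
\[
\frac1{|W|^{|\Gamma_1|}}\JK\Bigl(\prod_{e\in\Gamma_1}
\frac{\Delta(a_e)}{\theta(\hbar)^r}\prod_{v\in\Gamma_0}Z_{0,n_v}\Bigr)
=Z_{g,n}(b_1,\dots,b_n).
\]
\end{theorem}

\subsection{Orthogonality}
Expand each $Z_{0,n_v}$ by \eqref{eq:Z}. A \emph{term} of the integrand is
specified by a subset $J_v$ for each vertex, and a coset $W_{J_v}w_h$ for each
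half-edge or leg $h$ at $v$. To $h$ we attach the open face
\[
C_h=w_h^{-1}\sum_{k\notin J_v}\R_{>0}\,\omega_k
\]
of the Weyl fan. It determines $J_v$ and the coset, and it is $\{0\}$ when
$J_v=S$. The set $N_h=w_h^{-1}N_{J_v}$ consists of the roots positive on $C_h$.

\begin{lemma}\label{lem:orth}
Each term has poles only on the positive arrangement consisting of the forms
\eqref{eq:forms} at the vertices and the forms $\hbar+\alpha(a_e)$. Its residue
vanishes unless $C_h=C_{h'}$ for the two halves $h,h'$ of every edge.
\end{lemma}

\begin{proof}
Let $h$ carry $a_e$ and let $h'$ carry $-a_e$. The product of $\Delta(a_e)$ with
the two factors $c_J$ belonging to this edge is
\begin{equation}\label{eq:edge}
\prod_{\alpha\in R}\left(\frac{\theta(\alpha(a_e))}{\theta(\hbar+\alpha(a_e))}
\right)^{\epsilon_\alpha},\qquad
\epsilon_\alpha=1-\mathbf 1_{-\alpha\in N_h}-\mathbf 1_{\alpha\in N_{h'}}.
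\end{equation}
If $\epsilon_\alpha=-1$ then $\epsilon_{-\alpha}=1$, so there is no pole along
$\alpha(a_e)\in\Lambda$. This proves the first claim. A pole with form
$\hbar+\alpha(a_e)$ requires $\epsilon_\alpha=1$, that is,
\begin{equation}\label{eq:signs}
(\alpha,C_h)\geq0\quad\text{and}\quad(\alpha,C_{h'})\leq0.
\end{equation}

The remaining poles come from the $F_{J_v}$. They have charges $Q_{v,k}$, for
$k\notin J_v$, possibly zero. The half-edge $h$ contributes $w_h^{-1}\omega_k$ to
the $e$-component of the charge at its vertex, and $h'$ contributes
$-w_{h'}^{-1}\omega_k$.

Suppose the residue is nonzero. By Lemma \ref{lem:integral}(b), these charges and
the roots satisfying \eqref{eq:signs} generate the whole space as a cone. They
therefore satisfy a linear relation with \emph{all} coefficients strictly
positive. Its $e$-component reads
\[
\lambda_h-\lambda_{h'}+\sum_\alpha n_\alpha\alpha=0,\qquad
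\lambda_h\in C_h,\quad\lambda_{h'}\in C_{h'},\quad n_\alpha>0.
\]
Take the scalar product with $\lambda_h-\lambda_{h'}$. By \eqref{eq:signs} we get
$|\lambda_h-\lambda_{h'}|^2\leq0$. So the two open faces meet, and hence they
coincide.
\end{proof}

\begin{remark}\label{rmk:cap}
The same proof, with $C_{h'}=\{0\}$, applies when a vertex is paired with the
constant $1$. Only $J=S$ survives. By Proposition \ref{prop:mass}, for admissible
$b$ and $c$,
\[
\frac1{|W|}\JK\Bigl(\frac{\Delta(a)}{\theta(\hbar)^r}\,Z_{0,3}(a,b,c)\Bigr)
=\frac{P^2}E\cdot\frac EP=P.
\]
\end{remark}

\subsection{Proof of Theorem \ref{thm:gluing}}
Since $\Gamma$ is connected, Lemma \ref{lem:orth} leaves only the terms in which
all $J_v$ equal one subset $J$ and the two cosets on each edge agree. Substitute
$w_ha_e$ for $a_e$; this is allowed by Lemma \ref{lem:integral}(a). The
$|W|/|W_J|$ choices on an edge then give equal contributions, and
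\eqref{eq:edge} becomes $\Delta_J(a_e)$. The left hand side of the theorem is
thus
\begin{equation}\label{eq:diagonal}
\sum_J\ \prod_v\frac{P_J^{\,n_v-1}}{E_J}
\sum_{w_1,\dots,w_n}\ \prod_ic_J(w_ib_i)\cdot
\JK\Bigl(\prod_e\frac{\Delta_J(a_e)}{|W_J|\,\theta(\hbar)^r}
\prod_vF_J(\partial_va+x_v)\Bigr).
\end{equation}
Here $\partial_va$ is the sum of the labels of the half-edges at $v$, and $x_v$
is the sum of $(n_v-2)\hbar\rho$ and the $w_ib_i$ for the legs at $v$. Note that
\[
\sum_v\partial_va=0,\qquad\sum_vn_v=2|\Gamma_1|+n,\qquad
|\Gamma_1|-|\Gamma_0|=g-1.
\]

\smallskip\noindent\emph{Positive genus.}
The charges in \eqref{eq:diagonal} span a space of dimension at most
$|\Gamma_1||J|+(|\Gamma_0|-1)(r-|J|)$. If $g\geq1$ and $J\neq S$, this is less
than $r|\Gamma_1|$, and the residue vanishes. By Proposition \ref{prop:mass}, the
term $J=S$ equals
\[
P^{2|\Gamma_1|+n-|\Gamma_0|}E^{-|\Gamma_0|}(E/P)^{|\Gamma_1|}=P^n(PE)^{g-1}.
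\]

\smallskip\noindent\emph{Genus zero.}
Now $\Gamma$ is a tree. For fixed $k\notin J$, the charges
$Q_{v,k}=\omega_k(\partial_va)$ sum to zero and satisfy no other relation. Hence
the cones obtained by omitting one vertex have disjoint interiors. The span of
all the $Q_{v,k}$ is complementary to the span of the charges of the $\Delta_J$.
Fix a vertex $v_0$, and choose the component of $\eta$ in the first span to lie
inside the cone of the $Q_{v,k}$ with $v\neq v_0$. Only points of
\[
Y=\{\omega_k(\partial_va+x_v)\in\Lambda\text{ for all }v\neq v_0,\ k\notin J\}
\]
then contribute.

The reduced incidence matrix of a tree is unimodular. Also, the map
$(\omega_k)_{k\notin J}\colon L\to\Z^{S\setminus J}$ is surjective, and its kernel
is the root lattice of $R_J$. So $Y$ is one translate of $X_J^{\Gamma_1}$, and no
Jacobian appears. The translation vector can be taken orthogonal to $R_J$, so it
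does not affect the $\Delta_J$. Each Kronecker factor with $v\neq v_0$ has
residue $1$, and the factor at $v_0$ restricts to $F_J(\sum_vx_v)$. By
multiplicativity and Proposition \ref{prop:mass}, the residue in
\eqref{eq:diagonal} equals
\[
(E_J/P_J)^{|\Gamma_1|}\,F_J\Bigl(\sum_iw_ib_i+(n-2)\hbar\rho\Bigr).
\]
The total coefficient is $P_J^{\,n-1}/E_J$, and we recover \eqref{eq:Z}.\qed

\section{The bifundamental hypermultiplet}\label{sec:bifundamental}

Let $G=\SL_N$; a superscript records the value of $N$. A subset $J$ is a
composition $N=n_1+\dots+n_s$. The integer $m_{J,k}$ at the $i$-th break is
$n_i+n_{i+1}$, and
\[
P_J=\theta(\hbar)^{-1}\prod_i[n_i]!,\qquad E_J=\prod_i(-1)^{n_i-1}[n_i-1]!.
\]
For $N=1$ we set $K=Z_{0,3}=1$, so that Theorem \ref{thm:B}(i) holds trivially.

\subsection{Factorisation of residues}
Split vectors as $a=(a',a'')\in\C^k\times\C^{N-k}$, and put
\[
\pi(a)=\prod_{i\leq k<j}\frac{\theta(a_i-a_j-\hbar)}{\theta(a_i-a_j)}.
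\]

\begin{lemma}\label{lem:factor}
The summands of $Z_{0,3}(a,b,c)$ containing a Kronecker function of
$\ell=\omega_k(a+b+c+\hbar\rho)$ have total residue at $\ell=0$ equal to
\[
\theta(\hbar)^2\,\pi(a)\pi(b)\pi(c)\,
Z^{(k)}_{0,3}(a',b',c')\,Z^{(N-k)}_{0,3}(a'',b'',c'').
\]
\end{lemma}

\begin{proof}
In these summands $J=J'\sqcup J''$ has a break at $k$, and the $w_i$ preserve
the two blocks. We have $c_J=\pi\,c_{J'}c_{J''}$,
$P_J=\theta(\hbar)P_{J'}P_{J''}$ and $E_J=E_{J'}E_{J''}$. On $\ell=0$, each block
of the argument of $F_J$ has sum zero, and the blocks of $\rho$ project to the
Weyl vectors of $\SL_k$ and $\SL_{N-k}$. So the residue of $F_J$ is
$F_{J'}F_{J''}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(i)}
We use induction on $N$. At $y=-\hbar/2$ the function $\Km$ has a pole, $H$ is
regular, and $m(y)=s_N$. The inductive hypothesis therefore gives
\begin{equation}\label{eq:vanish}
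Z_{0,3}^{(k)}(a,b,s_k)=0\qquad(2\leq k<N).
\end{equation}
Consider
\[
\mathsf R(a,b,y)=\frac{H(a,b,y)}{K(a)K(b)\Km(y)}-Z_{0,3}(a,b,m(y)).
\]
The first term is elliptic in $(a,b,y)$. Indeed, its charges come in opposite
pairs, and the squares of the theta arguments have the same sum in the numerator
and in the denominator, up to a multiple of $\hbar^2$. The second term is
elliptic by Lemma \ref{lem:poles}.

\smallskip\noindent\emph{Step 1: $\mathsf R$ is constant.}
The poles of the second term are described by Lemma \ref{lem:factor}, applied to
permutations of $a$, $b$ and $m(y)$. By positivity, no two of the forms involved
are opposite. If several of them coincide, their residues add up.

Call the first $N-1$ entries of $m(y)$ the \emph{string}; they increase in steps
of $\hbar$. For a permutation $c$ of $m(y)$, the factor $\pi(c)$ vanishes unless
$c'$ meets the string in an initial segment. Then either $c'$ consists of the
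first $k$ entries of the string, or $c''$ consists of its last $N-k$ entries. By
\eqref{eq:vanish}, the residue vanishes unless $k=1$ in the first case, or
$k=N-1$ in the second. The surviving forms are $\hbar/2\pm(a_i+b_j+y)$, which are
exactly the poles of $H$.

Both terms of $\mathsf R$ are invariant under $(a,b,y)\mapsto(-a,-b,-y)$; for the
second, reverse the composition. So it is enough to compare residues at
$\hbar/2+a_1+b_1+y=0$. Take $k=1$, define $y'$ by $(N-1)y'=Ny+\hbar/2$, and put
\[
\Pi(a)=\prod_{j>1}\theta(a_j-a_1)\,\theta(\hbar+a_1-a_j).
\]
Then $m(y)''$ is a diagonal translate of $m^{(N-1)}(y')$, and
\[
\pi(m(y))=\frac{\theta((N-1)\hbar)}{\theta(\hbar)}\cdot
\frac{\theta(N\hbar/2-Ny)}{\theta((N-2)\hbar/2-Ny)}.
\]
It follows from the definitions that
\[
K(a)\pi(a)=\frac{K^{(N-1)}(a'')}{\theta(\hbar)\,\Pi(a)},\qquad
\Km(y)\,\pi(m(y))=\frac{\Km^{(N-1)}(y')}{\theta(\hbar)}.
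\]
By Lemma \ref{lem:factor} and induction, the residue of $K(a)K(b)\Km(y)Z_{0,3}$ is
\[
\frac{H^{(N-1)}(\bar a'',\bar b'',y')}{\theta(\hbar)\,\Pi(a)\,\Pi(b)},
\]
where the bar denotes projection to sum zero. This is also the residue of $H$:
the factors with $i=1$ or $j=1$ give the denominator, and for $i,j>1$ we have
$a_i+b_j+y=\bar a''_i+\bar b''_j+y'$ on the divisor. Thus $\mathsf R$ has no
poles, and is constant.

\smallskip\noindent\emph{Step 2: the constant is zero.}
Multiply $\mathsf R$ by $\Delta(a)/(N!\,\theta(\hbar)^{N-1})$ and take the
residue in $a$. Proposition \ref{prop:mass} and Remark \ref{rmk:cap} give
\begin{equation}\label{eq:constant}
\frac EP\,\mathsf R=\frac{\Sigma}{K(b)\Km(y)}-P,\qquad
\Sigma=\frac1{N!}\JK\left(\frac{\prod_{i\neq j}\theta(a_i-a_j)}
{\prod_{i,l}\theta(A_l+a_i)\,\theta(B_l-a_i)}\right),
\end{equation}
where $A_l=\hbar/2+b_l+y$ and $B_l=\hbar-A_l$. We evaluate this in the limit
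$y\to-\hbar/2$, in which $A_l\to b_l$ and $A=\sum_lA_l\to0$.

Take $\eta=(\eta_1>\dots>\eta_N)$. The contributing points are simple and have
determinant $1$. They are obtained by choosing an index $j$, setting $a_i$ equal
to some $-A_l$ for each $i<j$ and to some $B_l$ for each $i>j$, and solving
$\sum a_i=0$ for $a_j$.

If $j<N$, the forms $A_l+a_j$ and $B_l-a_j$ have $\hbar$-coefficients $j-N$ and
$N-j+1$ in the limit. The other remaining denominators are of the form
$\theta(A_l-A_{l'})$ with $l\neq l'$, or $\theta(A_l+B_{l'})$. So these
contributions stay finite. If $j=N$, the numerator vanishes unless the chosen
$A_l$ are distinct. This leaves $N!$ points, each with exactly one singular
factor $1/\theta(A)$, and at each of them $a$ tends to a permutation of $-b$.
Hence
\[
\lim\theta(A)\,\Sigma=\prod_{i,l}\frac1{\theta(\hbar+b_i-b_l)}
=\frac{K(b)}{\theta(\hbar)},\qquad
\lim\theta(A)\,\Km(y)=\frac1{[N]!}.
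\]
The right hand side of \eqref{eq:constant} tends to $[N]!/\theta(\hbar)-P=0$.
Therefore $\mathsf R=0$.\qed

\subsection{Proof of Theorem \ref{thm:C}}
Rewrite every factor $H$ by Theorem \ref{thm:B}(i). The forms defining the poles
of $H$ occur, with the same signs, among the forms \eqref{eq:forms}. So the
residue may be computed in the larger positive arrangement of Lemma
\ref{lem:orth}. Apply Theorem \ref{thm:gluing} to a chain or a cycle of trivalent
vertices, each with one minimal leg. The chain gives the first formula. The
cycle gives $\prod_iP\Km(y_i)$, which is the second.\qed

\section{Argyres--Seiberg--Gaiotto duality}\label{sec:tails}

We prove Theorem \ref{thm:B}(ii). After cancelling the common factors of
$V_{\SL_{k+1}}$ and $K_{k+1}$, the claim is
\begin{equation}\label{eq:tail}
\frac{\JK(f_k)}{(k+1)!}=K_k(z)\Km(y)\,Z_{0,n+1}((s_p,z),m(y),\mathbf b),
\end{equation}
where
\[
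f_k=\frac{Z_{0,n}((s_{p-1},x),\mathbf b)\,\prod_{i\neq j}\theta(x_i-x_j)}
{[p-1]!\,\prod_i\theta(p\hbar/2\pm x_i)\,
\prod_{i,j}\theta(\hbar/2\pm(x_i-z_j))}.
\]
In this form it also makes sense for $k=N-1$. It then follows from Theorem
\ref{thm:B}(i) and Theorem \ref{thm:gluing}, by gluing $Z_{0,n}(a,\mathbf b)$ to
$Z_{0,3}(-a,(0,z),m(y))$. We descend from $k\geq2$ to $k-1$ by taking the residue
of \eqref{eq:tail} at
\[
\zeta=\tfrac{p+1}2\hbar-z_k=0.
\]

\subsection{Isolating the pole}
At $\zeta=0$ the forms $\ell_i=p\hbar/2-x_i$ and $\hbar/2+x_i-z_k=\zeta-\ell_i$
become opposite. We reverse $\ell_1,\dots,\ell_{k+1}$ one at a time.

Each intermediate arrangement is positive. To see this, evaluate at
\[
\hbar=1,\qquad b_1=b_2=0,\qquad y_1=\dots=y_{n-3}=0,\qquad z_j=p/2.
\]
Take $x_i=p/2+\delta$ if $\ell_i$ has been reversed and $x_i=p/2-\delta$ if not,
with $\delta>0$ small; the constraint on $\sum x_i$ fixes $y$. The forms coming
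from $Z_{0,n}$ are positive by Lemma \ref{lem:gaps}, and the others are visibly
positive. Hence Lemma \ref{lem:flip} applies at each step.

The restriction of $\theta(\ell_i)f_k$ to $\ell_i=0$ has no pole along the other
$\ell_j$, because of the factor $\theta(x_i-x_j)$. So the $k+1$ correction terms
do not depend on the earlier reversals, and they are equal by symmetry. We obtain
\begin{equation}\label{eq:pinch}
\JK(f_k)=\JK'(f_k)+\frac{k+1}{\theta(\zeta)}\,\JK(\tilde f),\qquad
\tilde f=\theta(\zeta)\,\bigl(\theta(\ell_{k+1})f_k\bigr)\big|_{x_{k+1}=p\hbar/2},
\end{equation}
where $\JK'$ refers to the fully reversed arrangement.

Both arrangements on the right of \eqref{eq:pinch} remain positive on the
hyperplane $\zeta=0$. Use the real point above, but with $z_k=(p+1)/2$, and with
$x_i=p/2+\delta$ for all the variables that are still integrated. By Lemma
\ref{lem:integral}(c), $\JK'(f_k)$ and $\JK(\tilde f)$ are holomorphic at a
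generic point of this hyperplane. Therefore
\begin{equation}\label{eq:limit}
\lim_{\zeta\to0}\theta(\zeta)\,\frac{\JK(f_k)}{(k+1)!}
=\frac{\JK(\tilde f|_{\zeta=0})}{k!}.
\end{equation}

\subsection{End of the proof}
Put $x_i'=x_i-\hbar/2$ for $i\leq k$, and $z_j'=z_j-\hbar/2$ for $j<k$. On
$\zeta=\ell_{k+1}=0$, the constraint becomes $\sum x_i'=\sum z_j'-Ny$. Up to
permutation and diagonal translation, $(s_{p-1},x)$ becomes $(s_p,x')$, and
$(s_p,z)$ becomes $(s_{p+1},z')$. Set
\[
M=\theta(\hbar)\prod_{j<k}\theta\bigl(\tfrac{p+1}2\hbar-z_j\bigr)\,
\theta\bigl(z_j-\tfrac{p-1}2\hbar\bigr).
\]

In $\tilde f|_{\zeta=0}$, the remaining denominators with $i=k+1$ have product
$\theta(p\hbar)M$. For $i\leq k$, the numerator
$\theta(x_i-x_{k+1})\theta(x_{k+1}-x_i)$ cancels $\theta(\ell_i)\theta(-\ell_i)$,
and
\[
\theta(p\hbar/2+x_i)\,\theta(\hbar/2-x_i+z_k)
=\theta\bigl(\tfrac{p+1}2\hbar\pm x'_i\bigr).
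\]
Hence $\tilde f|_{\zeta=0}=f_{k-1}(x',z')/M$, with the charges prescribed for
$f_{k-1}$. On the other side of \eqref{eq:tail}, the definition of $K_k$ gives
\[
\lim_{\zeta\to0}\theta(\zeta)K_k(z)=\frac{K_{k-1}(z')}M.
\]
The factor $Z_{0,n+1}$ is regular at $\zeta=0$ by Lemma \ref{lem:poles}, since
$b_1$ and $b_2$ are generic. By \eqref{eq:limit}, the residue of \eqref{eq:tail}
at $\zeta=0$ is the same identity for $k-1$, divided by $M$. This completes the
induction, and the proof of Theorem \ref{thm:B}.\qed

\end{document}
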